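\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\whp}{\textbf{whp}}

\title{Expectation thresholds for Achlioptas processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an Achlioptas process with parameter $r$, a player is offered $r$ random elements of an $N$-element set in each round, and must keep one of them. Krivelevich, Loh and Sudakov studied how long the player can avoid a fixed subgraph. They noted that no simple first moment calculation predicts the answer, and proposed the study of other properties.

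We determine the avoidance threshold of \emph{every} increasing property, up to a polylogarithmic factor. We define an expectation threshold $m_E$ by a first moment calculation on labelled sets. For fixed $r$, we prove that a deterministic strategy survives $o(m_E)$ rounds with high probability, while every strategy loses within $m_E(\log N)^{O(r)}$ rounds with high probability. This is an analogue of the Kahn--Kalai conjecture for Achlioptas processes. The exponent $O(r)$ is best possible up to a constant factor. As applications, we find the threshold exponent for avoiding any fixed uniform hypergraph, and show that a few properties which can be avoided separately can be avoided simultaneously for almost as long.
\end{abstract}

\section{Introduction}

A family $\cF$ of subsets of a finite set $X$ is an \emph{increasing property} if it is closed under taking supersets. When $X$ is the edge set of $K_n$, a uniformly random $M$-subset of $X$ is the random graph $G(n,M)$, and a basic problem is to find the threshold value of $M$ at which $\cF$ becomes likely. The usual first step is a first moment calculation. If every member of $\cF$ contains a member of some family $\cG$, and the random set is expected to contain few members of $\cG$, then $\cF$ is unlikely. For the containment of a fixed graph this gives the right threshold, by theorems of Erd\H{o}s and R\'enyi \cite{ER} and Bollob\'as \cite{B}. Kahn and Kalai \cite{KK} conjectured that it gives the right threshold for every increasing property, up to a factor $O(\log|X|)$. After the fractional version was settled by Frankston, Kahn, Narayanan and Park \cite{FKNP}, the conjecture was proved by Park and Pham \cite{PP}.

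Much less is known when the random set is built with the power of choice. In an \emph{Achlioptas process}, a player is offered $r$ random edges in each round and keeps one of them, without knowing the future offers. These processes have mostly been studied one property at a time. Bohman and Frieze \cite{BF} showed that the player can delay the giant component, and there is now a large literature on this phase transition (see \cite{SW,RW}). Krivelevich, Lubetzky and Sudakov \cite{KLuS} studied the creation of Hamilton cycles. For general properties, Fraiman, Lichev and Mitsche \cite{FLM} studied acceleration, where the gain is at most a factor $r$.

Avoidance is different, because choice can change the exponent of the threshold. Krivelevich, Loh and Sudakov \cite{KLS} found the thresholds for avoiding cycles, cliques and the graphs $K_{t,t}$. For instance, two choices move the threshold of $K_4$ from $n^{4/3}$ to $n^{28/19}$. They pointed out that they had no first moment calculation to guide them, so that guessing the exponents was a large part of the work. They ended by proposing the study of other properties. M\"utze, Sp\"ohel and Thomas \cite{MST} then found the threshold for every fixed graph, disproving the formula conjectured in \cite{KLS}. The offline problem was treated by Krivelevich, Sp\"ohel and Steger \cite{KSS}. The online arguments follow the construction of one fixed graph edge by edge, and rely on its bounded size and on the symmetry of $K_n$.

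In this paper we supply the missing first moment calculation, and prove that it gives the avoidance threshold of every increasing property up to a polylogarithmic factor. No symmetry is assumed, and the forbidden sets may have any size.

We use the model of \cite{KLS} on an arbitrary ground set. Let $|X|=N$ and $r\ge2$, and let $\cF$ be an increasing property with $\emptyset\notin\cF$ and $X\in\cF$. In each round the player is offered $r$ independent elements, each uniform among those she has not yet kept, and she keeps one of them. She \emph{loses} when the set of kept elements belongs to $\cF$. All logarithms are to base $2$.

The following heuristic leads to our definition. Suppose that the player ranks the elements, and always keeps the best one offered. An element that stays among the worst $\delta N$ is kept within $m$ rounds with probability at most about $m\delta^{r-1}/N$. Altogether she has to keep about $m\delta^r$ elements from the worst $\delta N$, so she can refuse them all only when $\delta$ is below $m^{-1/r}$. Now label each kept element by the value of $\delta$ at which it was kept. If a labelled pattern would be completed at level $\delta$ much less often than $m\delta^r$ times, then few elements threaten to complete it, and she has room to move all of them further down the ranking.

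Formally, a \emph{label} is one of the numbers $1,\frac12,\frac14,\dots$. A \emph{labelled set} is a set $A\subseteq X$ with a label $\delta_x$ on each $x\in A$. Containment of labelled sets must preserve the labels. For nonempty $A$ we write $\delta(A)$ for its smallest label, and define its \emph{weight} and \emph{cost} by
\[
w_m(A)=\prod_{x\in A}\frac{m\,\delta_x^{\,r-1}}{N},\qquad\qquad c_m(A)=\frac{w_m(A)}{m\,\delta(A)^r}.
\]

\begin{definition}
A family $\cG$ of nonempty labelled sets is an \textbf{$m$-cover} of $\cF$ if every member of $\cF$, however its elements are given labels that are at least $m^{-1/r}$, contains a member of $\cG$. We call $\cF$ \textbf{$m$-small} if it has an $m$-cover with $\sum_{A\in\cG}c_m(A)\le\frac12$. The \textbf{expectation threshold} $m_E=m_E(\cF,r)$ is the supremum of those $m\in(0,N]$ for which $\cF$ is $m$-small.
\end{definition}

For $m<1$ no label is available and the condition is vacuous, so $m_E\ge1$. Our main result is the following.

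\begin{theorem}\label{thm:main}
Let $r\ge2$, $N\ge4$ and $1\le M\le N$ be integers, and let $\cF$ be as above.
\begin{description}
\item[(i)] There is a deterministic strategy that loses within $M$ rounds with probability at most $5r4^r\cdot M/m_E$.
\item[(ii)] If $M>(\log N)^{300r}\,m_E$, then every strategy loses within $M$ rounds with probability more than $1-1/N$.
\end{description}
\end{theorem}

\noindent\textbf{Remark.} Part (ii) allows randomized strategies that use the whole history. The strategy in part (i) ranks each element by the patterns it would complete, from a fixed list of labelled sets of size at most $\log N$. So strategies based on levels of danger, of the kind introduced in \cite{KLS}, are nearly optimal for all properties.

\medskip

We have not optimized the constant $300$, but the form of the loss cannot be improved.

\begin{proposition}\label{prop:sharp}
For every fixed $r\ge2$ there are increasing properties, with $N\to\infty$, that can be avoided for $\Omega\big((\log N)^{r-1}m_E\big)$ rounds with high probability.
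\end{proposition}

For small subgraphs, the expectation threshold reduces to a finite calculation. Let $H$ be a fixed $d$-uniform hypergraph with at least one edge. For $A\subseteq E(H)$, let $v(A)$ be the number of vertices covered by $A$. Let $\mu(H,r)$ be the least $\mu\in[0,d]$ for which there are numbers $\alpha_e\in[0,\mu/r]$, $e\in E(H)$, such that
\begin{equation}\label{eq:lp}
v(A)-\sum_{e\in A}\big(d-\mu+(r-1)\alpha_e\big)\ \ge\ \mu-r\max_{e\in A}\alpha_e
\qquad\text{for all }\emptyset\ne A\subseteq E(H).
\end{equation}
The solutions form a finite union of rational polytopes, which contains the point $\mu=d$, $\alpha=0$. Hence $\mu(H,r)$ exists and is rational.

\begin{corollary}\label{cor:hyper}
Let $X$ be the edge set of the complete $d$-uniform hypergraph on $n$ vertices, and let $\mu=\mu(H,r)$. There is a constant $C=C(H,r)$ such that with high probability the player can avoid $H$ for $n^{\mu}(\log n)^{-C}$ rounds, while every strategy creates $H$ within $n^{\mu}(\log n)^{C}$ rounds with high probability.
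\end{corollary}

For graphs this is another expression for the exponent found in \cite{MST}, where the threshold is determined without logarithmic factors. Our second application does not mention covers at all.

\begin{corollary}\label{cor:union}
Fix $r\ge2$. Suppose that each of the increasing properties $\cF_1,\dots,\cF_s$ can be avoided for $M$ rounds with probability at least $1/N$, each by its own strategy. If $M'\ll Ms^{-r}(\log N)^{-300r}$, then one deterministic strategy avoids all of them for $M'$ rounds with high probability.
\end{corollary}

The paper is organized as follows. Section \ref{sec:prelim} collects our tools, including a large deviation form of the Park--Pham theorem. Section \ref{sec:warm} illustrates the definition on $K_4$ and outlines the general argument. We prove Theorem \ref{thm:main} in Section \ref{sec:main}, and the large deviation estimate in Section \ref{sec:ld}. Section \ref{sec:app} contains the proofs of the two corollaries and of Proposition \ref{prop:sharp}. We close with some remarks and open problems.

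\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}

We write \whp\ for \emph{with high probability}, that is, with probability tending to $1$ as $N\to\infty$. We write $f\ll g$ for $f/g\to0$. The cost of a family of labelled sets is the sum of the costs of its members. The empty labelled set has weight $1$. For a vector $(p_x)$ and a set $T$ of indices, we put $p^T=\prod_{x\in T}p_x$. The symbol $\|\cdot\|$ denotes the Euclidean norm.

\subsection{Labelled covers}

The next lemma shows that the constant $\frac12$ in the definition of smallness matters little.

\begin{lemma}\label{lem:scale}
Let $D\ge1$ be a power of two, and let $A/D$ denote the labelled set $A$ with all labels divided by $D$.
\begin{description}
\item[(i)] If $\cF$ is $m$-small, then it is $m'$-small for every $m'<m$.
\item[(ii)] We have $c_{D^rm}(A/D)=D^{|A|}c_m(A)$.
\item[(iii)] If $\cF$ has an $m$-cover of cost at most $D/2$, then $\cF$ is $(m/D^r)$-small.
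\end{description}
\end{lemma}

\noindent\textbf{Proof.} An $m$-cover is also an $m'$-cover, and $c_m(A)$ is proportional to $m^{|A|-1}$. This gives (i). In (ii), each factor of the weight is multiplied by $D$, and the denominator of the cost is unchanged. For (iii), let $\cG$ be the given cover. Then $\{A:A/D\in\cG\}$ is an $(m/D^r)$-cover, and by (ii) its cost is at most $\frac12$. \hfill$\Box$

\subsection{Random sets}

The Park--Pham theorem produces a cover of a family that a random set avoids with probability $\frac12$. We need a version in which this probability is exponentially small.

\begin{theorem}\label{thm:ld}
Let $n\ge2$, $k=\lceil\log(16n)\rceil$ and $t\ge1$. Let $\cH$ be a family of subsets of a set $V$ with $|V|\le n$, and let $V_p$ contain each $x\in V$ independently with probability $p_x$. Suppose that with probability at least $e^{-t}$, the set $V_p$ contains no member of $\cH$. Then there is a family $\cG$ of nonempty subsets of $V$ such that every member of $\cH$ contains a member of $\cG$, and
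\[
\sum_{G\in\cG}\ \prod_{x\in G}\frac{p_x}{k^{44}}\ \le\ t .
\]
\end{theorem}

Statements of this kind arise in the theory of hypergraph containers. Campos and Samotij \cite{CS} proved one for uniform hypergraphs, with a loss quadratic in the uniformity, and conjectured a strengthening. See also the recent preprints \cite{CPP,CSC}. We therefore claim no novelty for the statement of Theorem \ref{thm:ld}. We need it with unequal probabilities and with sets of unbounded size, and we give a full proof in Section \ref{sec:ld}.

That proof uses the multivariate Mecke formula (see \cite[Theorem 4.4]{LP}), in the following finite form. Let $\Pi$ have a Poisson number of points with mean $a_\omega$ at each site $\omega$ of a finite set, independently. Let $f\ge0$ depend only on the numbers of points that its arguments have at each site. Then
\begin{equation}\label{eq:mecke}
\E\sum_{U\subseteq\Pi,\ |U|=s}f(\Pi-U,\,U)=\frac1{s!}\sum_{\omega_1,\dots,\omega_s}a_{\omega_1}\cdots a_{\omega_s}\ \E f\big(\Pi,\{\omega_1,\dots,\omega_s\}\big),
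\end{equation}
where $\{\omega_1,\dots,\omega_s\}$ stands for $s$ new points at these sites.

\section{Warm-up}\label{sec:warm}

We first show how the exponent $28/19$ of \cite{KLS} comes out of a first moment calculation. Let $r=2$, let $\cF$ be the property of containing $K_4$, and put $N=\binom n2$ and $p=m/N$.

Fix a number $\delta^*$. Let $\cG$ consist of two kinds of labelled graphs, all with labels at least $m^{-1/2}$: the copies of $K_4$ minus an edge in which all five labels exceed $\delta^*$, and the copies of $K_4$ in which at least two labels are at most $\delta^*$. This is an $m$-cover. List the labels of each graph as $\delta_1\ge\delta_2\ge\cdots$. Summing geometric series, the two kinds have costs
\[
O\bigg(\frac{n^4p^5}{m}\sum_{\delta_5>\delta^*}\frac{\delta_1\cdots\delta_4}{\delta_5}\bigg)=O\Big(\frac{n^4p^5}{m\delta^*}\Big),
\qquad
O\bigg(\frac{n^4p^6}{m}\sum_{\delta_5\le\delta^*}\frac{\delta_1\cdots\delta_5}{\delta_6}\bigg)=O\Big(\frac{n^4p^6\delta^*}{\sqrt m}\Big).
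\]
For $\delta^*=n^{-2/19}$ and $m=\varepsilon n^{28/19}$ with $\varepsilon\le1$, both are $O(\varepsilon)$. Hence $m_E=\Omega(n^{28/19})$, and Theorem \ref{thm:main}(i) recovers the lower bound of \cite{KLS}.

The main difficulty is the converse: we must extract a cover from an arbitrary successful strategy. We divide the game into phases, one for each label $\delta$, in decreasing order. In the phase of $\delta$, the player must keep nearly all elements at rate at least $\delta^{r-1}/N$. The exceptions form a changing set of density at most $\delta$. So her set contains a sample which behaves like a binomial one, except that probabilities may be inflated by a factor $e^{M\delta^r}$.

These factors are very different for different phases. To balance them, we let the game branch into $2^r$ independent continuations after each phase, so that the phase of $\delta$ is played $\delta^{-r}$ times. The strategy then yields a single large deviation bound for a binomial random set indexed by a tree. Theorem \ref{thm:ld} turns this into a cover, and restricting the cover to a random branch produces the denominator $\delta(A)^r$ in the cost. The tree plays a role similar to that of the $r$-fold recursive counts in \cite{KLS,MST}.

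\section{Avoiding an arbitrary property}\label{sec:main}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}\ \emph{Lower bound:} Put $m=\frac45m_E$, $K=r4^r$ and $\varepsilon=KM/m$. We give a strategy that loses with probability at most $4\varepsilon$, which is the bound in part (i). We may assume that $\varepsilon\le\frac14$, so that $m\ge1$ and $M\le N/2$. Only labels that are at least $m^{-1/r}$ will be used. Let $\cG$ be an $m$-cover of cost at most $\frac12$, and let $\cG'$ consist of its members of size at most $\log N$.

The player maintains the kept elements as a labelled set $S$ that contains no member of $\cG'$. For each label $\delta$, let $B_\delta$ be the set of elements not yet kept whose addition to $S$ with label $\delta$ would create a member of $\cG'$. The \emph{rank} of an element $x$ is the largest label $\delta$ with $x\notin B_\delta$, or $0$ if there is none. The player keeps the first offered element of largest rank, and gives it this rank as its permanent label.

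For the analysis, we halt the process if $|B_\delta|>\delta N$ for some $\delta$ at the start of a round, or if all $r$ offers have rank $0$. After that the player may play in any fixed way. From now on, $S$ denotes the labelled set at the moment of halting, or after $M$ rounds if the process does not halt. We prove four claims.
\begin{description}
\item[(a)] Every labelled set $A$ satisfies $\mathbb P[A\subseteq S]\le\varepsilon^{|A|}w_m(A)$.
\item[(b)] The process halts because of a large $B_\delta$ with probability at most $2\varepsilon$.
\item[(c)] The process halts because of offers of rank $0$ with probability at most $\varepsilon$.
\item[(d)] The set $S$ contains a member of $\cG\setminus\cG'$ with probability at most $\varepsilon$.
\end{description}
If none of the events in (b), (c) and (d) occurs, then after $M$ rounds $S$ contains no member of $\cG$. Since $\cG$ is an $m$-cover, the player has not lost.

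\medskip\noindent\textbf{Proof of (a).} Consider a round before halting, and an element $x$ of rank $\delta>0$. To be kept, $x$ must be offered together with $r-1$ elements of rank at most $\delta$. If $\delta<1$, these all lie in $B_{2\delta}$, which has at most $2\delta N$ elements. The offers are uniform on at least $N/2$ elements. So given the past, $x$ is kept with probability at most
\[
\frac{2r}{N}(4\delta)^{r-1}\le\frac{K\delta^{r-1}}N,
\]
and this also holds for $\delta=1$. Now sum over the at most $M^{|A|}$ choices of the rounds in which the elements of $A$ are kept. \hfill$\Box$

\medskip\noindent\textbf{Proof of (b).} If the process halts for this reason, then
\[
1<\sum_\delta\frac{|B_\delta|}{\delta N}\le\sum_{A\in\cG'}\ \sum_{x\in A}\frac{\mathbf 1[A-x\subseteq S]}{\delta_xN}.
\]
A singleton $A$ contributes exactly $c_m(A)$ to the right hand side. So the sets with $|A|\ge2$ must contribute more than $\frac12$. Observe that
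\[
\frac{w_m(A-x)}{\delta_xN}=\frac{w_m(A)}{m\delta_x^r}\le c_m(A).
\]
By (a), the expected contribution of these sets is at most $\sum_{|A|\ge2}|A|\varepsilon^{|A|-1}c_m(A)\le\varepsilon$. The claim follows from Markov's inequality. \hfill$\Box$

\medskip\noindent\textbf{Proof of (c).} The smallest label $\delta$ in use is less than $2m^{-1/r}$, and all elements of rank $0$ lie in $B_\delta$. So the probability is at most $M(2\delta)^r\le4^rM/m\le\varepsilon$. \hfill$\Box$

\medskip\noindent\textbf{Proof of (d).} If $|A|>\log N\ge2$, then $\varepsilon^{|A|-1}\le2^{-|A|}\le1/N$. Also $w_m(A)\le Nc_m(A)$. So by (a) the probability is at most $\varepsilon\sum_Ac_m(A)\le\varepsilon$. \hfill$\Box$

\bigskip

\noindent\emph{Upper bound:} Suppose that some strategy survives $M$ rounds with probability at least $1/N$. We must show that $m_E\ge M(\log N)^{-300r}$. By fixing its random choices, we may assume that the strategy is deterministic. We let it continue arbitrarily after a loss. Put
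\[
J=\Big\lfloor\frac{\log M}{r}\Big\rfloor,\qquad M_0=\Big\lfloor\frac{M}{J+1}\Big\rfloor\ge\frac M{2(J+1)},\qquad k=\lceil\log(32N^2)\rceil .
\]
Then $9\le k\le5\log N\le(\log N)^4$, and both $J+1$ and $1+\ln N$ are at most $k$.

Consider the rooted tree in which every node of depth less than $J$ has $2^r$ children, and the nodes of depth $J$ are leaves. The root has depth $0$. There are $2^{rJ}\le M$ leaves and at most $2N$ nodes. A node $v$ of depth $j$ gets the label $\delta_v=2^{-j}$, so exactly $\delta^{-r}$ nodes have label $\delta$. A \emph{branch} is a path from the root to a leaf.

We play the game along the tree, treating the nodes one at a time, with parents before children. The root plays the first $M_0$ rounds. Every other node continues the history of its parent for $M_0$ more rounds, with fresh random offers. Each branch thus carries an ordinary game of $(J+1)M_0\le M$ rounds.

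Let $V$ be the set of pairs $(x,v)$, where $x\in X$ and $v$ is a node. Let $\cH$ consist of all sets $\{(x,v_x):x\in F\}$ in which $F\in\cF$ and the nodes $v_x$ lie on one branch. The result follows from three claims.
\begin{description}
\item[(e)] With probability at least $N^{-M}$, the player survives on all branches.
\item[(f)] Put $p_{(x,v)}=M\delta_v^{r-1}/(k^3N)$. With probability at least $e^{-kM}$, the set $V_p$ contains no member of $\cH$.
\item[(g)] For $m=M/k^{47}$, the property $\cF$ has an $m$-cover of cost at most $k^{48}$.
\end{description}
Indeed, by (g) we may apply Lemma \ref{lem:scale}(iii) with some $D<4k^{48}\le k^{49}$. This gives
\[
m_E\ge Mk^{-47-49r}\ge Mk^{-73r}\ge M(\log N)^{-300r}.
\]

\medskip\noindent\textbf{Proof of (e).} Condition on the history at the start of a node, and let $\sigma$ be the conditional probability of survival on one given branch through it. We claim that if $b$ branches pass through the node, then the player survives on all of them with probability at least $\sigma^b$. This is trivial for a leaf. For another node, let $\sigma'$ be the corresponding conditional probability at the end of its rounds, so that $\E\sigma'=\sigma$. Its children are conditionally independent. By induction and Jensen's inequality, the probability in question is at least $\E[(\sigma')^b]\ge\sigma^b$. At the root we have $\sigma\ge1/N$ and $b\le M$. \hfill$\Box$

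\medskip\noindent\textbf{Proof of (f).} Consider one round at a node with label $\delta$, and condition on everything that has happened so far. For an element $x$ not yet kept, let $\lambda(x)$ be the probability that it is kept in this round. Let $B$ be the set of such $x$ with $\lambda(x)<\delta^{r-1}/N$. If all $r$ offers lie in $B$, then so does the kept element. So if $B$ is nonempty,
\begin{equation}\label{eq:forced}
\Big(\frac{|B|}N\Big)^r\le\sum_{x\in B}\lambda(x)<\frac{|B|\delta^{r-1}}N .
\end{equation}
Hence $|B|\le\delta N$.

Let $\nu$ be the law of a random subset of $X$ that contains each element independently with probability $\delta^{r-1}/(4N)$. Let $\mathcal E$ be the event that this subset misses $B$ and has at most one element. Since $2r-2\ge r$,
\[
\nu(\mathcal E)\ge1-\frac{\delta^r}4-\frac{\delta^{2r-2}}{32}\ge1-\frac{\delta^r}2\ge\max\Big\{\frac12,\ e^{-\delta^r}\Big\}.
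\]
Let $\nu'$ be $\nu$ conditioned on $\mathcal E$. Every $x$ not yet kept satisfies $\nu'(\{x\})\le\lambda(x)$: the left side is $0$ if $x\in B$, and at most $\delta^{r-1}/(2N)$ otherwise.

We can therefore attach to this round a random set, its \emph{mark}, which has conditional law $\nu'$ and consists only of kept elements. Namely, when $x$ is kept, let the mark be $\{x\}$ with probability $\nu'(\{x\})/\lambda(x)$. In the remaining cases, let it be empty or a single previously kept element, with probabilities proportional to $\nu'$. The marks do not affect the game.

We have $\nu'\le e^{\delta^r}\nu$, and the sum of $\delta^r$ over all rounds at all nodes is $(J+1)M_0\le M$. So every sequence of marks is at most $e^M$ times as likely as it would be if the marks were independent with their laws $\nu$.

Let $W\subseteq V$ be the set of pairs $(x,v)$ such that $x$ lies in a mark at the node $v$. If the player survives on all branches, then $W$ contains no member of $\cH$, because $\cF$ is increasing. By (e), even with independent marks, $W$ contains no member of $\cH$ with probability at least $e^{-M}N^{-M}\ge e^{-kM}$. With independent marks, the pairs $(x,v)$ lie in $W$ independently, with probabilities
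\[
1-\Big(1-\frac{\delta_v^{r-1}}{4N}\Big)^{M_0}\ge\frac{M_0\delta_v^{r-1}}{8N}\ge\frac{M\delta_v^{r-1}}{16kN}\ge p_{(x,v)} .
\]
Lowering these probabilities only makes $\cH$ easier to avoid. \hfill$\Box$

\medskip\noindent\textbf{Proof of (g).} By (f), we may apply Theorem \ref{thm:ld} with $n=2N^2$ and $t=kM$. From the resulting family $\cG$, discard the sets that lie in no member of $\cH$. Each remaining $G$ has distinct first coordinates, and its nodes lie on a branch. It defines a labelled set $A_G$, in which $x$ has label $\delta_v$ whenever $(x,v)\in G$. The conclusion of the theorem reads
\[
\sum_{G\in\cG}w_m(A_G)\le kM .
\]

For a branch $P$, let $\cG_P$ be the family of those $A_G$ for which all nodes of $G$ lie on $P$. Every label that is at least $m^{-1/r}\ge M^{-1/r}$ occurs exactly once on $P$. So every member of $\cF$ with such labels corresponds to a member of $\cH$ on $P$, and $\cG_P$ is an $m$-cover of $\cF$.

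Choose $P$ uniformly at random. It contains the nodes of $G$ exactly when it contains the deepest one, which happens with probability $\delta(A_G)^r$. Hence the expected cost of $\cG_P$ is at most
\[
\sum_{G\in\cG}\delta(A_G)^r\,c_m(A_G)=\frac1m\sum_{G\in\cG}w_m(A_G)\le\frac{kM}m=k^{48}.
\]
Some branch does at least this well, which completes the proof. \hfill$\Box$

\section{Covers from large deviations}\label{sec:ld}

We now prove Theorem \ref{thm:ld}. The counting argument of Park and Pham \cite{PP} needs a random set that avoids $\cH$, and into which a set $T$ can be inserted while changing the probability by roughly the factor $p^T$. Conditioning $V_p$ to avoid $\cH$ destroys the second property. We tilt the measure more gently, by a sum of convex penalties modelled on Talagrand's convex distance \cite{T}. Strong convexity shows that the sets which are expensive to insert have a cheap cover. The argument of Park and Pham then deals with the rest.

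\subsection{Parameters}

Note that $k\ge5$ and $\emptyset\notin\cH$. Put
\[
a_x=\frac{p_x}{2k},\qquad\eta=\frac1{16k^4},\qquad\gamma=\frac{\eta}{4k^2},\qquad\theta(s)=\frac\eta4\Big(1+\frac{\log s}{k}\Big).
\]
For $1\le s\le n$ we have $\eta/4\le\theta(s)\le\eta/2$.

A \emph{configuration} $Y$ is a finite set of points, each of which has a \emph{type} in $V$ and a \emph{layer} in $\{1,\dots,2k\}$. Several points may have the same type and layer. We write $Y_i$, $Y_{\ge i}$ and $Y_{>i}$ for the points in the indicated layers. For $T\subseteq V$, we obtain $Y+T^i$ by adding to layer $i$ one new point of each type in $T$.

A configuration is \emph{free} if its set of types contains no member of $\cH$. An \emph{$i$-repair} of $Y$ is a set $R\subseteq Y_{\ge i}$ such that $Y_{\ge i}-R$ is free. For $1\le i\le k$, define
\[
\varphi_{i,Y}(v)=\sum_{y\in Y_i}v_y^2+2k\sum_{y\in Y_{>i}}v_y,\qquad\psi_i(Y)=\min_v\varphi_{i,Y}(v),\qquad\Psi(Y)=\sum_{i=1}^k\psi_i(Y).
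\]
Here $v$ runs over the convex hull of the indicator vectors of the $i$-repairs of $Y$, and we call such vectors \emph{feasible}. If $v^*$ is a minimizer and $v$ is feasible, then the derivative of $\varphi_{i,Y}$ at $v^*$ in the direction $v-v^*$ is nonnegative. Therefore
\begin{equation}\label{eq:convex}
\varphi_{i,Y}(v)\ge\psi_i(Y)+\sum_{y\in Y_i}(v_y-v^*_y)^2 .
\end{equation}
In particular, all minimizers agree on $Y_i$. Let $u^i(Y)$ be their common restriction to $Y_i$, extended by zero to all other points.

Call a set $T\subseteq V$ \emph{$i$-expensive} for $Y$ if $\psi_i(Y+T^i)-\psi_i(Y)>\eta|T|$. Call a nonempty set $T$ \emph{$i$-active} for $Y$ if $u^i_y(Y+T^i)\ge\theta(|T|)$ for each of the new points $y$.

\subsection{Supporting lemmas}

\begin{lemma}\label{lem:psi}
Let $1\le i\le k$.
\begin{description}
\item[(i)] If $Y\subseteq Z$, then $\|u^i(Z)-u^i(Y)\|^2\le\psi_i(Z)-\psi_i(Y)$. In particular, $\psi_i$ is increasing.
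\item[(ii)] If $y\in Z_i$, then $\psi_i(Z)-\psi_i(Z-y)\le\min\{1,\,2u^i_y(Z)\}$.
\item[(iii)] Every $i$-expensive set contains an $i$-active set.
\item[(iv)] Let $1\le j\le2k$. If $T$ is not $l$-expensive for $Y$ for any $l\le\min\{j-1,k\}$, then
\begin{equation}\label{eq:insert}
\Psi(Y+T^j)\le\Psi(Y)+2|T|.
\end{equation}
\end{description}
\end{lemma}

\noindent\textbf{Proof.} For (i), restrict a minimizer for $Z$ to the points of $Y$. The restriction is feasible for $Y$. Apply \eqref{eq:convex} to it, and add the terms of the remaining points.

For (ii), extend a minimizer for $Z-y$ by setting $v_y=1$. This is feasible for $Z$, so \eqref{eq:convex} gives $\psi_i(Z-y)+1\ge\psi_i(Z)+(1-u^i_y(Z))^2$. Both bounds follow.

For (iii), take a minimal $i$-expensive subset $T$, which is nonempty. Removing any new point $y$ from $Y+T^i$ lowers $\psi_i$ by more than $\eta$. By (ii), $u^i_y(Y+T^i)>\eta/2\ge\theta(|T|)$.

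For (iv), the terms $\psi_l$ with $l>j$ do not change. The term $\psi_j$, if $j\le k$, grows by at most $|T|$, by (ii). Now let $l\le\min\{j-1,k\}$, and let $v$ be a minimizer for $\psi_l(Y+T^l)$. By (i), the squares of its entries on the new points sum to at most $\eta|T|$. So these entries sum to at most $\sqrt\eta\,|T|$. The vector $v$ stays feasible when the new points are moved to layer $j$. Hence
\[
\psi_l(Y+T^j)\le\psi_l(Y)+(\eta+2k\sqrt\eta)|T|\le\psi_l(Y)+|T|/k,
\]
and we sum over $l$. \hfill$\Box$

\medskip

The next lemma is the key counting step. It says that a minimal active set is easy to recognize after it has been inserted. When the points of a set $U$ have distinct types, we also write $U$ for its set of types.

\begin{lemma}\label{lem:count}
Let $1\le i\le k$ and $1\le s\le n$, and let $Z$ be a configuration with $|Z|\le9n$. There are at most $k^{36s}\psi_i(Z)$ sets $U\subseteq Z_i$ of $s$ points with distinct types such that $U$ is a minimal $i$-active set for $Z-U$.
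\end{lemma}

\noindent\textbf{Proof.} Write $u$ for $u^i$, and fix an ordering of the points of $Z$. Every such $U$ lies in the set $Q=\{y:u_y(Z)\ge\eta/4\}$. We have $|Q|\le16\psi_i(Z)/\eta^2\le k^{14}\psi_i(Z)$, and also $|Q|\le9n\le2^k$.

We reveal the points $y_1,\dots,y_s$ of $U$ one at a time, and write $Z^{(j)}=Z-\{y_1,\dots,y_j\}$. The first $b=\lceil s/k\rceil$ points are named directly. There are at most $|Q|^b\le2^s|Q|$ ways to do so.

Suppose that $b\le j<s$. By minimality, the rest of $U$ is not $i$-active for $Z-U$. So it has a point $y$ with $u_y(Z^{(j)})<\theta(s-j)$. Since $u_y(Z)\ge\theta(s)$, this point satisfies
\begin{equation}\label{eq:drop}
u_y(Z)-u_y(Z^{(j)})\ge\gamma,
\end{equation}
because $\theta(s)-\theta(s-j)=\frac\eta{4k}\log\frac s{s-j}\ge\frac\eta{4k}\cdot\frac bs\ge\gamma$. Go in order through the points of $Z^{(j)}$ that satisfy \eqref{eq:drop} and have not been queried before, and query whether each belongs to $U$. The first that does is $y_{j+1}$. It exists, since a point of $U$ is removed as soon as it is queried. Given $Z$, the set $U$ is determined by its first $b$ points and the sequence of answers.

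We bound the number of queries by dyadic chaining, as in the Rademacher--Menshov inequality. By parts (i) and (ii) of Lemma \ref{lem:psi}, we have $\|u(Z^{(j)})-u(Z^{(l)})\|^2\le|j-l|$. Every interval $[0,j]$ with $j\le s$ splits into at most $k$ dyadic intervals. So for each queried point $y$, the coordinate $u_y$ changes by at least $\gamma/k$ across some dyadic subinterval of $[0,s]$ with integer endpoints. These subintervals have total length at most $ks$. Hence there are at most $k^3s/\gamma^2$ queries.

At most $s$ answers are positive, so there are at most $(ek^3/\gamma^2)^s$ sequences of answers. As $2ek^3/\gamma^2=8192e\,k^{15}\le k^{22}$, the number of sets $U$ is at most $k^{14+22s}\psi_i(Z)$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:ld}}

Let $\Pi$ be the random configuration with a Poisson number of points of mean $a_x$ of each type $x$ in each layer, independently. These means sum to at most $n$. The type $x$ occurs in $\Pi$ with probability $1-e^{-p_x}\le p_x$, so $\Pi$ is free with probability at least $e^{-t}$. Since $\Psi$ vanishes on free configurations, $z=\E e^{-\Psi(\Pi)}$ is at least $e^{-t}$. Let $\bY$ be the random configuration whose law has density $e^{-\Psi}/z$ with respect to that of $\Pi$.

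We use the following consequence of \eqref{eq:mecke}. Fix $j$ and $s$. For each configuration $Y$, let $\cT(Y)$ be a family of $s$-subsets of $V$ that satisfy \eqref{eq:insert}. For these sets $e^{-\Psi(Y)}\le e^{2s}e^{-\Psi(Y+T^j)}$, and so
\begin{equation}\label{eq:switch}
\E\sum_{T\in\cT(\bY)}a^T\ \le\ e^{2s}\ \E\,\#\big\{U\subseteq\bY_j\text{ with distinct types}:U\in\cT(\bY-U)\big\}.
\end{equation}

We associate two families with a configuration $Y$. The first, $\cG_1(Y)$, is empty if $|Y|>8n$. Otherwise it consists of the sets $T$ that, for some $j\le k$, are minimal $j$-active for $Y$ and satisfy \eqref{eq:insert}.

The second comes from the minimal fragments of \cite{PP}. Let $W_j$ be the set of types in layer $k+j$, and let $\cH_0=\cH$. For $j=1,\dots,k$, take the inclusion-minimal members of $\{F\setminus W_j:F\in\cH_{j-1}\}$. Those of size at most $2^{k-j-1}$ form $\cH_j$, and the others form $\cL_j$. Note that the members of $\cH_0$ have size at most $n\le2^{k-1}$. Let $\cG_2(Y)$ consist of the sets $T$ that, for some $j$, lie in $\cL_j$ and satisfy \eqref{eq:insert} for the layer $k+j$.

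All members of both families are nonempty. Put $q_x=p_x/k^{44}\le a_x/k^{42}$. Call $Y$ \emph{good} if $|Y|\le8n$ and $Y_{>k}$ is free. We prove four claims.
\begin{description}
\item[(i)] $\bY$ is good with probability at least $3/4$.
\item[(ii)] If $Y$ is good, then every member of $\cH$ contains a member of $\cG_1(Y)\cup\cG_2(Y)$.
\item[(iii)] $\E\sum_{T\in\cG_1(\bY)}q^T\le t/4$.
\item[(iv)] $\E\sum_{T\in\cG_2(\bY)}q^T\le1/4$.
\end{description}
By (i), (iii) and (iv), there is a good $Y$ for which the two sums add up to at most $t$. By (ii), this proves the theorem.

\medskip\noindent\textbf{Proof of (i).} Since $\Psi$ is increasing, \eqref{eq:mecke} gives $\E|\bY|\le n$. So $|\bY|>8n$ with probability at most $1/8$. Also by \eqref{eq:mecke}, the expected number of nonempty $R\subseteq\bY$ with $\Psi(\bY)\ge\Psi(\bY-R)+k|R|$ is at most
\[
\sum_{s\ge1}\frac{(ne^{-k})^s}{s!}\le e^{1/16}-1<\frac18 .
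\]
It remains to show that $Y$ is good if $|Y|\le8n$ and there is no such $R$.

Let $h_i$ be the least size of an $i$-repair of $Y$. Fix $i\le k$, and let $R$ be an $i$-repair of size $h_i$. Then $\psi_i(Y-R)=0$. On the other hand, every $i$-repair meets $Y_{>i}$ in an $(i+1)$-repair, so $\psi_i(Y)\ge2kh_{i+1}$. The other terms of $\Psi$ are increasing, and hence $\Psi(Y)-\Psi(Y-R)\ge2kh_{i+1}$. The left side is at most $kh_i$ by our assumption, so $h_{i+1}\le h_i/2$. Therefore $h_{k+1}\le8n/2^k<1$, which means that $Y_{>k}$ is free. \hfill$\Box$

\medskip\noindent\textbf{Proof of (ii).} Let $F\in\cH$. Suppose first that $F$ contains a $j$-expensive set for some $j\le k$, and take the least such $j$. By Lemma \ref{lem:psi}(iii), $F$ contains a minimal $j$-active set. By Lemma \ref{lem:psi}(iv) and the choice of $j$, this set satisfies \eqref{eq:insert}. So it lies in $\cG_1(Y)$.

Otherwise, by Lemma \ref{lem:psi}(iv), every subset of $F$ satisfies \eqref{eq:insert} for every layer. Each member of $\cH_{j-1}$ contains a member of $\cH_j\cup\cL_j$. The only possible member of $\cH_k$ is the empty set, and this is excluded because $Y_{>k}$ is free. So $F$ contains a member of some $\cL_j$, which then lies in $\cG_2(Y)$. \hfill$\Box$

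\medskip\noindent\textbf{Proof of (iii).} We have $\E e^{\Psi(\bY)}=1/z\le e^t$, so $\E\Psi(\bY)\le t$ by Jensen's inequality. Fix $j\le k$ and $s\le n$, and apply \eqref{eq:switch} to the $s$-sets that enter $\cG_1$ through layer $j$. Only configurations with at most $8n+s\le9n$ points contribute to the right hand side. By Lemma \ref{lem:count}, that side is at most $e^{2s}k^{36s}\,\E\psi_j(\bY)$. Summing over $j$ and $s$, we get
\[
\E\sum_{T\in\cG_1(\bY)}q^T\le t\sum_{s\ge1}\Big(\frac{e^2}{k^6}\Big)^s\le\frac t4 .
\]
This proves the claim. \hfill$\Box$

\medskip\noindent\textbf{Proof of (iv).} Fix $j\le k$, an integer $s>2^{k-j-1}$, and a configuration $Z$. We count the $s$-sets $U\subseteq Z_{k+j}$ with distinct types for which $U\in\cL_j(Z-U)$. The family $\cH_{j-1}$ is the same for $Z$ and for $Z-U$. If there is any such $U$, then some member of $\cH_{j-1}$ lies within the types of $Z_{k+j}$. Fix one such member $F$, depending only on $Z$.

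Let $W$ be the set of types of $Z_{k+j}-U$. Then $F\setminus W\subseteq U$, so $F\setminus W=U$ by the minimality of $U$. Thus the types of $U$ form a subset of $F$. They determine the points of $U$, since they do not occur in $W$. As $|F|\le2^{k-j}<2s$, there are at most $4^s$ sets $U$. By \eqref{eq:switch},
\[
\E\sum_{T\in\cG_2(\bY)}q^T\le k\sum_{s\ge1}\Big(\frac{4e^2}{k^{42}}\Big)^s\le\frac14 .
\]
This completes the proof. \hfill$\Box$

\section{Applications and sharpness}\label{sec:app}

\subsection{Avoiding a fixed hypergraph}

\noindent\textbf{Proof of Corollary \ref{cor:hyper}.} Here $N=\binom nd=\Theta(n^d)$. By Theorem \ref{thm:main}, it suffices to show that $n^\mu(\log n)^{-e(H)-1}\le m_E=O(n^\mu)$ for large $n$. Suppose that $m=n^{\mu'}$ and that each edge $e$ of $H$ has label $n^{-\alpha_e}$. Then the copies of a labelled subgraph $A$ have total cost $\Theta(n^\beta)$, where $\beta$ is the left side of \eqref{eq:lp} minus its right side, with $\mu'$ in place of $\mu$.

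\emph{Lower bound:} We may assume that $\mu>0$. Put $m_1=n^\mu/2$ and $m=n^\mu(\log n)^{-e(H)-1}$. Consider a labelling of $H$ by labels that are at least $m^{-1/r}\ge m_1^{-1/r}$. By the minimality of $\mu$, it violates \eqref{eq:lp} at the exponent $\log_nm_1$, for some $A$. Single edges always satisfy \eqref{eq:lp}, so $|A|\ge2$. The copies of this labelled $A$ have total cost $O(1)$ at $m_1$, and hence $O(m/m_1)$ at $m$. Taking them for each of the $O((\log n)^{e(H)})$ labellings gives an $m$-cover of cost $o(1)$.

\emph{Upper bound:} Let $(\alpha_e)$ satisfy \eqref{eq:lp}, let $D$ be a large constant power of two, and put $m=D^rn^\mu$. Give $e$ the label obtained by rounding $n^{-\alpha_e}$ up to a power of two and dividing by $D$. These labels are at least $m^{-1/r}$. By \eqref{eq:lp} and Lemma \ref{lem:scale}(ii), each copy of a labelled subgraph $A$ has cost $\Omega(Dn^{-v(A)})$. It lies in a uniformly random copy of the labelled $H$ with probability $O(n^{-v(A)})$. The implied constants depend only on $H$ and $r$. The random copy always contains a member of any given $m$-cover, so every $m$-cover has cost $\Omega(D)$. For large $D$ this exceeds $\frac12$, and $m_E\le m$ by Lemma \ref{lem:scale}(i). \hfill$\Box$

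\medskip

For example, let $H$ be the complete $3$-uniform hypergraph on four vertices, and let $r=2$. Order the edges so that $\alpha_1\le\dots\le\alpha_4$. Applying \eqref{eq:lp} to the first three edges and to all four gives $\alpha_3\ge5-2\mu$ and $\alpha_4\ge8-3\mu+\alpha_3$. Since $\alpha_4\le\mu/2$, we get $\mu\ge26/11$. This value is attained by $\alpha=(0,0,\frac3{11},\frac{13}{11})$. So two choices raise the threshold exponent of the tetrahedron from $2$ to $26/11$.

\subsection{Avoiding several properties}

\noindent\textbf{Proof of Corollary \ref{cor:union}.} By Theorem \ref{thm:main}(ii), each $\cF_i$ is $m$-small for $m=\frac12M(\log N)^{-300r}$. The union of the $s$ covers is an $m$-cover of $\cF_1\cup\dots\cup\cF_s$, of cost at most $s/2$. By Lemma \ref{lem:scale}(iii), this property has $m_E\ge m/(2s)^r$. Now apply Theorem \ref{thm:main}(i). \hfill$\Box$

\subsection{The logarithmic factor}

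\noindent\textbf{Proof of Proposition \ref{prop:sharp}.} Let $N$ be a large power of $4$, and put $M=\sqrt N$ and $J=\lfloor\log M/(2r)\rfloor$. Partition $X$ into sets $X_1,\dots,X_J$ with $|X_j|=2^{-j}N$, and a remainder $X_0$. Let $\cF$ consist of the sets that have at least $2\cdot4^rM2^{-rj}$ elements in $X_j$ for some $1\le j\le J$.

Let the player always keep an offer from the part of least index. In each of the first $M$ rounds, she keeps an element of $X_j$ with conditional probability at most $(4\cdot2^{-j})^r$. Since $M2^{-rj}\ge N^{1/4}$, the Chernoff bound shows that she survives $M$ rounds \whp.

We claim that $\cF$ is not $m$-small for $m=16^rM/J^{r-1}$. Suppose that $\cG$ is an $m$-cover of cost at most $\frac12$. For some $j$ with $J/2<j\le J$, the members of $\cG$ inside $X_j$ have total cost at most $1/J$. Let $\delta$ be the power of two with $2^{-j}J/4<\delta\le2^{-j}J/2$. For large $N$ we have $m^{-1/r}\le\delta\le1$.

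Choose each element of $X_j$ independently with probability $\pi=m\delta^{r-1}/N$, and give it the label $\delta$. The expected number of members of $\cG$ in this labelled set is at most $m\delta^r/J\le\pi|X_j|/2$. Delete one element from each of them. For some outcome, what remains has size at least
\[
\frac{\pi|X_j|}2\ge\frac m2\,2^{-rj}\Big(\frac J4\Big)^{r-1}=2\cdot4^rM2^{-rj}.
\]
This is a labelled member of $\cF$ that contains no member of $\cG$, a contradiction. Hence $m_E=O\big(M/(\log N)^{r-1}\big)$. \hfill$\Box$

\section{Concluding remarks}

\begin{itemize}
\item The best exponent of $\log N$ in Theorem \ref{thm:main}(ii) lies between $r-1$ and $300r$. The example in Proposition \ref{prop:sharp} exploits the fact that costs are added over all labels, although a fixed ranking serves all labels at once. It would be interesting to know whether a definition that allows such a ranking for free reduces the loss to a single factor $O(\log N)$, as in the Kahn--Kalai conjecture. Like that conjecture, our theorem says nothing about problems where only a constant factor is at stake, such as delaying the giant component.

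\item The proof of the upper bound uses the rules of the game only in \eqref{eq:forced}. It therefore applies to any random process that adds one element at a time, and in which every set $B$ of available elements receives the next element with conditional probability at least $(|B|/N)^r$.

\item In the online Ramsey game, the player is shown one random edge in each round and must colour it. For a fixed forbidden graph this game is closely related to ours. It would be interesting to find an expectation threshold for it that is valid for arbitrary increasing properties of coloured sets. The same question can be asked for the offline Achlioptas process.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BF} T. Bohman and A. Frieze, Avoiding a giant component, \emph{Random Structures and Algorithms} 19 (2001), 75--85.

\bibitem{B} B. Bollob\'as, Threshold functions for small subgraphs, \emph{Math. Proc. Cambridge Philos. Soc.} 90 (1981), 197--206.

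\bibitem{CS} M. Campos and W. Samotij, Towards an optimal hypergraph container lemma, arXiv:2408.06617.

\bibitem{CPP} \emph{Containers meets Park--Pham}, preprint, arXiv:2612.07914.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, On the evolution of random graphs, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5 (1960), 17--61.

\bibitem{FLM} N. Fraiman, L. Lichev and D. Mitsche, On the power of choice for Boolean functions, arXiv:2109.13079.

\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, \emph{Annals of Mathematics} 194 (2021), 475--495.

\bibitem{KK} J. Kahn and G. Kalai, Thresholds and expectation thresholds, \emph{Combinatorics, Probability and Computing} 16 (2007), 495--502.

\bibitem{KLS} M. Krivelevich, P.-S. Loh and B. Sudakov, Avoiding small subgraphs in Achlioptas processes, \emph{Random Structures and Algorithms} 34 (2009), 165--195.

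\bibitem{KLuS} M. Krivelevich, E. Lubetzky and B. Sudakov, Hamiltonicity thresholds in Achlioptas processes, \emph{Random Structures and Algorithms} 37 (2010), 1--24.

\bibitem{KSS} M. Krivelevich, R. Sp\"ohel and A. Steger, Offline thresholds for Ramsey-type games on random graphs, \emph{Random Structures and Algorithms} 36 (2010), 57--79.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{MST} T. M\"utze, R. Sp\"ohel and H. Thomas, Small subgraphs in random graphs and the power of multiple choices, \emph{J. Combin. Theory Ser. B} 101 (2011), 237--268.

\bibitem{CSC} \emph{On the Campos--Samotij--Cheng conjecture}, preprint, arXiv:2612.46948.

\bibitem{PP} J. Park and H. T. Pham, A proof of the Kahn--Kalai conjecture, \emph{J. Amer. Math. Soc.} 37 (2024), 235--243.

\bibitem{RW} O. Riordan and L. Warnke, Achlioptas process phase transitions are continuous, \emph{Annals of Applied Probability} 22 (2012), 1450--1464.

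\bibitem{SW} J. Spencer and N. Wormald, Birth control for giants, \emph{Combinatorica} 27 (2007), 587--628.

\bibitem{T} M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, \emph{Publ. Math. IH\'ES} 81 (1995), 73--205.

\end{thebibliography}

\end{document}
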